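# Diffeomorphisms of Coxeter orbifolds and simple polytopes: isotopy classification and homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis proved that two combinatorially equivalent Coxeter orbifolds are diffeomorphic if and only if their 4-dimensional faces are. We determine the homotopy type of the space of diffeomorphisms with prescribed behaviour on the 4-faces. It is a product of diffeomorphism and concordance spaces of discs, with multiplicities given by the face numbers. It is connected, so the 4-faces classify diffeomorphisms up to isotopy. For a simple polytope we obtain such a product decomposition of the whole diffeomorphism group. We also extend Davis's criterion to manifolds with non-contractible faces.

## 1. Results

A *manifold with faces* is a compact connected smooth $n$-manifold with corners $P$ in which each point of a codimension-$m$ stratum lies in exactly $m$ facets. A *face* $F$ is the closure of a connected stratum $F^\circ$, and $\partial F=F\setminus F^\circ$. We count $P$ as a face. A *subcomplex* is a union of faces, and $P^k$ is the union of the faces of dimension at most $k$. A *Coxeter orbifold* is a smooth reflection orbifold whose underlying manifold with faces has all faces contractible.

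A *combinatorial equivalence* from $P$ to $P'$ is an isomorphism $F\mapsto F'$ of face posets. For orbifolds it must also preserve the orders of the dihedral groups. We fix one, and **all homeomorphisms, diffeomorphisms and isotopies are required to carry each $F$ to $F'$**. In particular, $\mathrm{Diff}(P)$ is the group of face-preserving diffeomorphisms.

### Previous results

- Wiemeler [W1] proved that combinatorially equivalent simple polytopes are diffeomorphic.
- Davis [D, Theorems 1.2 and 4.2] proved that, when all faces are contractible, $\mathrm{Diff}(P,P')$ is nonempty if and only if corresponding 4-faces are diffeomorphic rel boundary.
- Wiemeler [W2, §3] showed that $\pi_q\mathrm{Diff}(P)\otimes\mathbb Q\ne0$ for the orbit polytope of a quasitoric manifold, when $n$ is odd, $q\equiv3\pmod 4$ and $0<q<n/6-8$.
- Lie group structures on $\mathrm{Diff}(P)$ are studied in [GGS, J].

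To my knowledge, neither the isotopy classification nor the homotopy type has been determined before.

### New results

Let $f_j$ be the number of $j$-faces of $P$, and put
$$r_k=f_{k+1}-f_{k+2}+f_{k+3}-\cdots .$$
Let $C(D^k)$ be the concordance space of the disc, that is, the group of diffeomorphisms of $D^k\times I$ fixing $D^k\times 0\cup\partial D^k\times I$.

**Theorem A.** *Let $P,P'$ be combinatorially equivalent $n$-manifolds with contractible faces, $n\ge4$. Every homotopy fibre of the restriction map*
$$\rho:\mathrm{Diff}(P,P')\longrightarrow\prod_{\dim F=4}\mathrm{Diff}(F,F')$$
*is weakly equivalent to the nonempty connected space*
$$\mathrm{Diff}_\partial(D^5)^{r_4}\times\prod_{k=5}^{n-1}C(D^k)^{r_k}.$$
*In particular, $\rho$ is a bijection on isotopy classes, and*
$$\pi_0\mathrm{Diff}(P)\cong\prod_{\dim F=4}\pi_0\mathrm{Diff}_\partial(F).$$

Davis's theorem is the statement that the source of $\rho$ is nonempty when its target is.

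**Theorem B.** *Let $P$ have contractible faces, $n\geq 4$, and suppose $F^\circ$ is diffeomorphic to $\mathbb R^4$ for every 4-face $F$. For example, $P$ may be any simple polytope. Then*
$$\mathrm{Diff}(P)\simeq \mathrm{Diff}_\partial(D^4)^{r_3}\times\prod_{k=4}^{n-1}C(D^k)^{r_k}.$$
*Thus the weak homotopy type of $\mathrm{Diff}(P)$ depends only on the face numbers.*

These are equivalences of spaces; we make no claim about group structures. Both theorems also hold for orbifold diffeomorphisms of Coxeter orbifolds (§6).

The third theorem removes contractibility. Let $h:P\to P'$ be a homeomorphism that is a diffeomorphism near a subcomplex $K$. Pulling back by $h$ gives a second smooth structure on the interior $P^\circ$. We write $\omega(h,K)\in[P/K,\mathrm{Top}/O]$ for its Kirby–Siebenmann difference class, with $P/\emptyset=P_+$.

**Theorem C.** *Let $h:P\to P'$ be a homeomorphism of arbitrary $n$-manifolds with faces, $n\ge5$.*

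1. *$h$ is isotopic to a homeomorphism that is a diffeomorphism near $P^4$ if and only if its restriction to each 4-face is isotopic to a diffeomorphism.*
2. *If $h$ is a diffeomorphism near $P^4$, then it is isotopic to a diffeomorphism rel a neighbourhood of $P^4$ if and only if $\omega(h,P^4)=0$.*
3. *If $H^2(P^4;\mathbb Z/2)=0$, then $h$ is isotopic to a diffeomorphism if and only if its restrictions to the 4-faces and to $P^\circ$ are. If $P$ is also acyclic, the condition on $P^\circ$ can be dropped. Both hypotheses hold when all faces are acyclic.*

The face-by-face method and the cocycle argument in Lemma 4 follow [D]. Our spinning construction is the polar form of Hatcher's stabilization of concordances; see [I, GIMM1], and [GIMM2] for a splitting theorem in the stable equivariant setting. Theorem C applies classical smoothing theory [KS], in the spirit of [LR].

## 2. Germs and spinning

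We use the standard simplicial models. A simplex in a space of diffeomorphisms is a smooth family over $\Delta^q$, and support conditions hold uniformly over $\Delta^q$. By smooth approximation, these models have the weak homotopy types given by the $C^\infty$ topology. For homeomorphisms we use continuous families.

A homomorphism of simplicial groups is a Kan fibration if its image contains the identity component. In our smooth groups, a simplex of the identity component is a family that is smoothly isotopic to the identity.

For a manifold $X$ without boundary, let $\mathcal D(X)$ be its group of compactly supported diffeomorphisms. Thus $\mathcal D(F^\circ)\simeq\mathrm{Diff}_\partial(F)$.

### Germs

A face $F$ of codimension $m$ has a *tube*: a neighbourhood $F\times V$, with $V=[0,\infty)^m$, whose coordinate hyperplanes correspond to the facets containing $F$ [D, §4].

Let $g$ be a germ of a diffeomorphism of $F\times V$ that fixes the zero section pointwise. Since $g$ preserves facets, it has the form $g(x,v)=(a(x,v),(v_iu_i(x,v))_i)$ with smooth $u_i>0$. Put
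$$(H_tg)(x,v)=\big(a(x,tv),\,(v_i\,u_i(x,tv)^t)_i\big),\qquad 0\le t\le1.\tag{1}$$
This map preserves strata, fixes the zero section, and has invertible derivative along it. So it is a germ of a diffeomorphism. The same holds if $t$ is a smooth function of $x$. We have $H_1g=g$, $H_0g=\mathrm{id}$ and $H_t\mathrm{id}=\mathrm{id}$.

For a subcomplex $K$, let $R(K)$ be the space of germs along $K$ of diffeomorphisms from a neighbourhood of $K$ in $P$ to a neighbourhood of $K'$ in $P'$. When $P=P'$ this is a group, written $\Gamma(K)$. In general $R(K)$ is empty or a $\Gamma(K)$-torsor.

**Lemma 1.** *Let $K\subset L$ be subcomplexes, let $\varphi\in R(K)$, and let $F\not\subset K$ be a face with $\partial F\subset K$.*

(a) *Tubes of $F$ and $F'$ can be chosen so that $\varphi=\varphi|_F\times\mathrm{id}$ near $\partial F$.*

(b) *The restriction $R(L)\to R(K)$ is a Kan fibration.*

(c) *Restriction to $F$ is a surjective weak equivalence from the fibre of $R(K\cup F)\to R(K)$ over $\varphi$ to the space of diffeomorphisms $F\to F'$ that agree with $\varphi$ near $\partial F$.*

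*Proof.* (a) In arbitrary tubes, $g=\varphi\circ(\varphi|_F^{-1}\times\mathrm{id})$ is a germ along a neighbourhood $N$ of $\partial F'$ in $F'$, and it fixes the zero section. Choose a smooth $\chi:F'\to[0,1]$ that is supported in $N$ and equals 1 near $\partial F'$. Reparametrize the tube of $F'$ by the germ $(x,v)\mapsto(H_{\chi(x)}g)(x,v)$, and shrink it.

(b) We may assume $R(L)\neq\emptyset$, so it suffices to treat $\Gamma(L)\to\Gamma(K)$. A family of isotopies of germs starting at the identity is generated by a family of time-dependent vector fields near $K$, tangent to all faces. Multiply these by a cutoff function equal to 1 near $K$ and integrate. This lifts the identity component of $\Gamma(K)$ to $\mathrm{Diff}(P)$, and hence to $\Gamma(L)$.

(c) In the tubes from (a), any family $f$ of such diffeomorphisms is the restriction of the family of germs $\varphi\cup(f\times\mathrm{id})$. This proves surjectivity. If the spaces are nonempty, translation identifies the map with a surjective homomorphism onto $\mathcal D(F^\circ)$. Its kernel consists of the germs along $F$ that fix $F$ pointwise and are the identity near $\partial F$. Formula (1) contracts this kernel. ∎

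Let $\mathcal G_k\subset\mathrm{Diff}(P)$ be the subgroup of diffeomorphisms equal to the identity near $P^{k-1}$. By Lemma 1, restriction to the $k$-faces gives a homotopy fibre sequence
$$\mathcal G_{k+1}\longrightarrow\mathcal G_k\xrightarrow{\ \mathrm{res}_k\ }\prod_{\dim F=k}\mathcal D(F^\circ).\tag{2}$$
The last map need not be onto on components.

### Spinning

Let $\mathcal C(X)$ be the group of diffeomorphisms $c=(c_1,c_2)$ of $X\times\mathbb R$ such that:

- $c$ is the identity outside $(\text{compact})\times\mathbb R$ and near $X\times[2,\infty)$;
- $c=\partial c\times\mathrm{id}$ near $X\times(-\infty,1]$, for some $\partial c\in\mathcal D(X)$.

Isotopies give concordances, so $\partial:\mathcal C(X)\to\mathcal D(X)$ is a fibration. Its kernel is $\mathcal D(X\times(1,2))$.

Write $\mathcal D_k=\mathcal D(\mathbb R^k)\simeq\mathrm{Diff}_\partial(D^k)$ and $\mathcal C_k=\mathcal C(\mathbb R^k)\simeq C(D^k)$. An oriented identification $\mathbb R^k\times(1,2)\cong\mathbb R^{k+1}$ gives the fibre sequence
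$$\mathcal D_{k+1}\longrightarrow\mathcal C_k\xrightarrow{\ \partial\ }\mathcal D_k.\tag{3}$$

For $m\ge1$ define the *spin* of $c$ by
$$Sc(x,w)=\Big(c_1(x,|w|),\ c_2(x,|w|)\frac{w}{|w|}\Big),\qquad (x,w)\in X\times\mathbb R^m.$$
For $|w|\le1$ this equals $\partial c\times\mathrm{id}$, so it extends smoothly over $w=0$. Thus $S$ is a homomorphism $\mathcal C(X)\to\mathcal D(X\times\mathbb R^m)$. For each ray from the origin, $Sc$ preserves $X\times(\text{ray})$ and acts there as $c$. It therefore restricts to $X\times[0,\infty)^m$ and to $X\times\mathbb R\times[0,\infty)^{m-1}$. The same formula spins topological concordances of $X\times[1,2]$.

## 3. Proof of Theorem C

Let $T(K)$ be the space of face-preserving homeomorphisms $K\to K'$.

**Lemma 2.** *Let $K\subset L$ be subcomplexes.*

(a) *The restriction $T(L)\to T(K)$ is a fibration. An isotopy on $K$ that is stationary near a smaller subcomplex has an extension that is also stationary near that subcomplex.*

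(b) *Let $h\in T(P)$. Let $\psi$ be a germ of a homeomorphism along $L$ that agrees with $h$ on $L$ and near $K$. Then $h$ is isotopic, rel $L$ and a neighbourhood of $K$, to a homeomorphism with germ $\psi$.*

*Proof.* Each face $E$ is a topological manifold with boundary $\partial E$. For (a), extend isotopies one face at a time by tapering them off in a collar of $\partial E$. This also works in families.

For (b), treat the faces $E\not\subset L$ in order of increasing dimension. Inductively, $h^{-1}\psi$ is an open embedding of a neighbourhood of $L\cap E$ in $E$ that is the identity on $\partial E$ and near $K\cap E$. The local relative uniqueness of collars [KS, Essay I, Appendix A] gives an isotopy of $E$, rel $\partial E$ and a neighbourhood of $K\cap E$, from the identity to a map equal to $h^{-1}\psi$ near $L\cap E$. Extend this isotopy by (a), keeping it stationary on $L$ and on the faces already treated, and compose $h$ with it. ∎

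### Part (1)

Necessity is clear. For sufficiency we use the classical comparison in dimensions at most 3, due to Moise, Munkres, Smale, Cerf and Hatcher (see [H]). It says that the space of diffeomorphisms with a prescribed germ along the boundary is weakly equivalent to the space of homeomorphisms with the same boundary values.

Induction on faces, using Lemmas 1 and 2(a), shows that $R(K)\to T(K)$ is a weak equivalence when $\dim K\le3$. So after an isotopy, $h$ agrees on $P^3$ with some $\varphi\in R(P^3)$.

Let $F$ be a 4-face, and let $f$ be a diffeomorphism isotopic to $h|_F$. Apply the preceding paragraph inside $F$. The space $R_F(\partial F)$ of germs in $F$ along $\partial F$ is then weakly equivalent to $T(\partial F)$. Compare the two fibrations
$$\mathrm{Diff}(F,F')\to R_F(\partial F),\qquad T(F)\to T(\partial F).$$
Since the bases have the same components, we can smoothly isotope $f$ to have germ $\varphi|_F$. Then $f$ and $h|_F$ lie in one fibre of the second fibration, and their components in that fibre differ by the action of an element of $\pi_1T(\partial F)$. Lift this element to $\pi_1R_F(\partial F)$ and let it act on $f$. Now $f$ is isotopic to $h|_F$ rel $\partial F$.

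We can therefore isotope $h$ to equal such an $f$ on every 4-face. By Lemma 1(c), $h|_{P^4}$ is the restriction of a smooth germ along $P^4$. Lemma 2(b) finishes the proof.

### Part (2)

We use the following results of [KS, Essay I, §§4–5, and Essay IV] for a smooth manifold $X$ of dimension at least 5 without boundary.

- Smooth structures that agree with the given one near a closed set are classified, up to concordance rel that set, by homotopy classes of maps $X\to\mathrm{Top}/O$ constant near that set.
- This classification commutes with restriction to open subsets and with products by $\mathbb R^j$.
- A concordance is carried to the product structure by an isotopy of $X\times I$ that is stationary near one end and near the closed set times $I$. In particular, concordance implies isotopy.

The inclusion $(P^\circ,U\cap P^\circ)\to(P,U)$ is a homotopy equivalence for open $U$, and $K$ is a neighbourhood deformation retract. So these results define $\omega(h,K)$ in the abelian group $[P/K,\mathrm{Top}/O]$. The class is unchanged by isotopies that are stationary near $K$, which proves necessity.

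For sufficiency, let $\ell\ge5$, $K=P^{\ell-1}$ and $L=P^\ell$. Suppose $h$ is a diffeomorphism near $K$ and $\omega(h,K)=0$. If $\ell=n$, concordance implies isotopy and we are done. Otherwise we isotope $h$, rel a neighbourhood of $K$, so that it is a diffeomorphism near $L$ and $\omega(h,L)=0$. Induction on $\ell$ then completes the proof.

*Step 1: smoothing near $L$.* By Lemmas 1(a) and 2(b), we may assume that $h=h|_F\times\mathrm{id}$ on a thin tube of each $\ell$-face $F$. Restrict a concordance witnessing $\omega(h,K)=0$ to the interior $F^\circ\times(0,\varepsilon)^{n-\ell}$ of that tube. For small $\varepsilon$, it is a product concordance over a neighbourhood of $\partial F$.

By compatibility with products, the smooth structure that $h|_F$ induces on $F^\circ$ is concordant to the given one, rel the complement of a compact set. So there is a compactly supported isotopy $b_t$ of $F^\circ$, starting at the identity, for which $h|_F\circ b_1$ is a diffeomorphism.

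Compose $h$ with $(x,v)\mapsto(b_{t\chi(v)}(x),v)$, where $\chi=1$ near $0$ and $\chi$ has small support. Doing this for each $F$ makes $h$ a diffeomorphism near $L$.

*Step 2: killing $\omega(h,L)$.* Consider the exact sequence
$$\bigoplus_{\dim F=\ell}[\Sigma(F/\partial F),\mathrm{Top}/O]\xrightarrow{\ \beta\ }[P/L,\mathrm{Top}/O]\longrightarrow[P/K,\mathrm{Top}/O].$$
Regard $\Sigma(F/\partial F)$ as the one-point compactification of $F^\circ\times(1,2)$. With a suitable direction of the suspension coordinate, $\beta(\alpha_F)$ is represented by $(x,v)\mapsto\alpha_F(x,|v|)$ on the shell $F^\circ\times\{1<|v|<2\}$ of the tube, and by the constant map elsewhere. Since $\omega(h,K)=0$, we can choose $\alpha=(\alpha_F)$ with $\beta(\alpha)=-\omega(h,L)$.

Represent $\alpha_F$ by a smooth structure on $F^\circ\times[1,2]$ that is standard outside a compact subset of $F^\circ\times(1,2)$. By the third result above, this structure is the pullback of the standard one by a topological concordance $c_F$. Moreover, $c_F$ is isotopic to the identity through compactly supported concordances fixed near $F^\circ\times2$. Near $F^\circ\times1$ the map $c_F$ is smooth. By uniqueness of smooth collars, we may assume that there it is the product of a diffeomorphism with the identity.

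Rescale the tubes so that the spins $Sc_F$ have disjoint supports, contained in the region where $h$ is a diffeomorphism. Put $h_1=h\circ\prod_F Sc_F$. Then $h_1$ is a diffeomorphism near $L$. Spinning the isotopies of the $c_F$ shows that $h_1$ is isotopic to $h$ rel a neighbourhood of $K$.

The structure pulled back by $h_1$ differs from that pulled back by $h$ only in the shells. In polar coordinates, the new structure there is the product of the structure $\alpha_F$ with an open spherical simplex. Classes with disjoint supports add, so
$$\omega(h_1,L)=\omega(h,L)+\beta(\alpha)=0.$$

### Part (3)

Necessity is clear. By (1) we may assume that $h$ is a diffeomorphism near $P^4$. The image of $\omega(h,P^4)$ in $[P_+,\mathrm{Top}/O]$ vanishes if $h|_{P^\circ}$ is isotopic to a diffeomorphism. It also vanishes if $P$ is acyclic, because that group is then zero.

In either case $\omega(h,P^4)$ comes from $[P^4_+,\Omega(\mathrm{Top}/O)]$. The only nonzero homotopy group of $\mathrm{Top}/O$ in degrees at most 6 is $\pi_3=\mathbb Z/2$. Hence this group is $H^2(P^4;\mathbb Z/2)=0$, and (2) applies.

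Finally, suppose all faces are acyclic. By Lefschetz duality, $H^*(F,\partial F)$ is $\mathbb Z$, concentrated in degree $\dim F$. Hence $H^2(P^4;\mathbb Z/2)=H^2(P;\mathbb Z/2)=0$. ∎

## 4. The splitting

From now on all faces are contractible. Orient them. For each $k$-face $F$, choose an orientation-preserving open embedding $\iota_F:\mathbb R^k\to F^\circ$. We use the following known results.

**(K1)** If $\dim F\le3$, then $F$ is a disc and $\mathcal D(F^\circ)$ is contractible (Perelman, Smale, and Hatcher [H]).

**(K2)** If $k=\dim F\ge5$, then $\iota_F$ induces a weak equivalence $\mathcal D_k\to\mathcal D(F^\circ)$. This is [GRW, Theorem B] for $k\ge6$ and [KK, Theorem 6.18] for $k=5$. It is not needed for polytopes.

**(K3)** For $k\ge5$, the space $\mathcal C_k$ is connected [C], and the twisted sphere construction gives $\pi_0\mathcal D_k\cong\Theta_{k+1}$. Also $\Theta_5=\Theta_6=0$ [KM].

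**(K4)** If $\dim F=4$, every element of $\mathcal D(F^\circ)$ is $\partial c$ for some $c\in\mathcal C(F^\circ)$. Indeed, $\Theta_5=0$ and the h-cobordism theorem imply that every diffeomorphism of the boundary of a compact contractible 5-manifold extends [D, Lemma 3.5]. Apply this to $F\times[1,2]$ with its corners rounded.

**(K5)** Two open embeddings of $\mathbb R^k$ in a connected oriented $k$-manifold $X$ that induce the same orientation are isotopic. They therefore induce homotopic maps $\mathcal D_k\to\mathcal D(X)$.

The group $\pi_0\mathcal D_k$ is abelian, so we write all the groups $\pi_q\mathcal D_k$ additively.

### The cochain complex

For a facet $G$ of a face $F$, put $\epsilon(G,F)=1$ if the orientation of $G$ followed by the inward normal gives the orientation of $F$. Otherwise put $\epsilon(G,F)=-1$. Let $\Lambda^k$ be the free abelian group on the $k$-faces, with differential
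$$\delta G=\sum_F\epsilon(G,F)\,F.$$
Up to signs depending only on the degree, this is the complex $H^k(P^k,P^{k-1})$. Since $H^*(F,\partial F)$ is concentrated in the top degree, it computes $H^*(P)$. So it is exact in positive degrees.

Choose a basis $(a_{k,i})_i$ of a complement to $\ker\delta$ in $\Lambda^k$. For $\ell\ge1$, exactness shows that
$$\{\delta a_{\ell-1,i}\}_i\cup\{a_{\ell,j}\}_j\quad\text{is a basis of }\Lambda^\ell.\tag{4}$$
Counting down from $\ell=n$, there are $r_k$ elements $a_{k,i}$. It also follows that, for any abelian group $A$, the cocycles in $\Lambda^\ell\otimes A$ are exactly the sums $\sum_i\delta a_{\ell-1,i}\otimes y_i$, and the $y_i\in A$ are unique.

### Realizing the coboundary

**Lemma 3.** *For each $k$-face $G$ with $3\le k<n$, there is a based map $\Phi_G:\mathcal C_k\to\mathcal G_k$ with the following properties.*

(i) *$\mathrm{res}_k\Phi_G(c)$ is $(\iota_G)_*\partial c$ on $G$ and the identity on the other $k$-faces.*

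(ii) *$\Phi_G(\mathcal D_{k+1})\subset\mathcal G_{k+1}$. For $y\in\pi_q\mathcal D_{k+1}$ with $q\ge0$, the $F$-component of $(\mathrm{res}_{k+1}\Phi_G)_*y$ is $\epsilon(G,F)(\iota_F)_*y$ if $G\subset F$, and is zero otherwise.*

The difficulty is the sign in (ii): conjugation by a reflection need not act as $-1$ on $\pi_q\mathcal D_{k+1}$. We correct for this with a second spin.

*Proof.* The embedding $\iota_G$ and a tube of $G$ give a chart $\mathbb R^k\times[0,\infty)^{n-k}$. Spinning in this chart and extending by the identity defines a homomorphism $e_G:\mathcal C_k\to\mathcal G_k$ that satisfies (i). It sends $\mathcal D_{k+1}$ into $\mathcal G_{k+1}$.

The $(k+1)$-faces $F\supset G$ correspond to the coordinate rays of the chart. For $d\in\mathcal D_{k+1}$, the restriction of $e_G(d)$ to such an $F$ is the pushforward of $d$ by an embedding of orientation sign $\epsilon(G,F)$. Write $\bar y$ for the conjugate of $y$ by a reflection. By (K5), the $F$-component of $(\mathrm{res}_{k+1}e_G)_*y$ is
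$$(\iota_F)_*y\ \text{ if }\epsilon(G,F)=1,\qquad(\iota_F)_*\bar y\ \text{ if }\epsilon(G,F)=-1.$$
The other components vanish.

Now let $F$ be a $(k+1)$-face, and write its chart as
$$\mathbb R^k\times\big(\mathbb R\times[0,\infty)^{n-k-1}\big).$$
Spinning in the bracketed variables defines $s_F:\mathcal C_k\to\mathcal G_{k+1}$. For $d\in\mathcal D_{k+1}$, the restriction $s_F(d)|_F$ is the product of the pushforwards of $d$ by the two embeddings $(x,t)\mapsto\iota_F(x,\pm t)$. These have opposite orientations. So $(\mathrm{res}_{k+1}s_F)_*y$ is $(\iota_F)_*(y+\bar y)$ on $F$ and zero elsewhere.

Define, with any fixed order of the factors,
$$\Phi_G(c)=e_G(c)\prod_{F:\ \epsilon(G,F)=-1}s_F(c)^{-1}.$$
The extra factors lie in $\mathcal G_{k+1}$, so (i) holds. Pointwise products induce sums on homotopy groups, and $\bar y-(y+\bar y)=-y$. This gives (ii). ∎

Write $a_{k,i}=\sum_Ga_{k,i}(G)\,G$. Again fixing an order of the factors, define
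$$\Phi_k:\mathcal C_k^{r_k}\to\mathcal G_k,\qquad (c_i)_i\mapsto\prod_i\prod_G\Phi_G(c_i)^{a_{k,i}(G)}.$$
For $4\le\ell\le n+1$ put
$$M_\ell=\mathcal D_\ell^{\,r_{\ell-1}}\times\prod_{k=\ell}^{n-1}\mathcal C_k^{\,r_k}.$$
Using the inclusion $\mathcal D_\ell\subset\mathcal C_{\ell-1}$, define $\Psi_\ell:M_\ell\to\mathcal G_\ell$ by
$$\Psi_\ell(\mathbf d,\mathbf c_\ell,\dots,\mathbf c_{n-1})=\Phi_{\ell-1}(\mathbf d)\,\Phi_\ell(\mathbf c_\ell)\cdots\Phi_{n-1}(\mathbf c_{n-1}).$$
Empty products are trivial.

### Components

**Lemma 4.** *Let $\ell\ge5$ and $g\in\mathcal G_\ell$. Under (K2) and (K3), the class $[\mathrm{res}_\ell\, g]=\sum_F F\otimes\gamma_F\in\Lambda^\ell\otimes\Theta_{\ell+1}$ is a cocycle.*

*Proof.* Let $E$ be an $(\ell+1)$-face. On each facet $F$ of $E$, there is a compactly supported isotopy from $g|_F$ to a diffeomorphism supported in a disc and representing $\gamma_F$. Round the corners of $E$ inside the region where $g$ is the identity, and away from the supports of these isotopies. We obtain a smooth contractible manifold $\hat E$ preserved by $g$.

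Changing a gluing map by a diffeomorphism supported in a disc changes the glued manifold by connected sum with the corresponding twisted sphere. Reversing the orientation of the disc reverses the orientation of that sphere. Hence, in $\Theta_{\ell+1}$,
$$[\hat E\cup_g-\hat E]=[\hat E\cup_{\mathrm{id}}-\hat E]\pm\sum_{F\subset E}\epsilon(F,E)\gamma_F.$$
Since $g$ extends over $\hat E$, the two doubles are oriented diffeomorphic. So the sum is zero. ∎

### The comparison

**Proposition 5.** *For $\ell\ge5$, the map $\Psi_\ell$ induces a bijection on $\pi_q$, based at the identity, for every $q\ge0$. Under the hypothesis of Theorem B, the same holds for $\ell=4$.*

All components of a simplicial group are isomorphic, so the proposition implies $M_\ell\simeq\mathcal G_\ell$.

*Proof.* We use descending induction on $\ell$. For $\ell=n+1$ both groups are trivial.

Let $p(\mathbf d,\mathbf c_\ell,\dots)=(\mathbf d,\partial\mathbf c_\ell)$. By (3), $p$ is a fibration with kernel $M_{\ell+1}$. The map $\Psi_\ell$ restricts to $\Psi_{\ell+1}$ on this kernel. By Lemma 3(i), $\mathrm{res}_\ell\Psi_\ell=\theta p$, where
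$$\theta(\mathbf d,(d'_j)_j)=\mathrm{res}_\ell\Phi_{\ell-1}(\mathbf d)\cdot\Big(\prod_j(\iota_F)_*(d_j')^{a_{\ell,j}(F)}\Big)_F .$$
We thus have a strictly commutative map of homotopy fibre sequences
$$\begin{array}{ccccc}
M_{\ell+1}&\longrightarrow&M_\ell&\xrightarrow{\ p\ }&\mathcal D_\ell^{\,r_{\ell-1}}\times\mathcal D_\ell^{\,r_\ell}\\
\downarrow{\scriptstyle\Psi_{\ell+1}}&&\downarrow{\scriptstyle\Psi_\ell}&&\downarrow{\scriptstyle\theta}\\
\mathcal G_{\ell+1}&\longrightarrow&\mathcal G_\ell&\longrightarrow&\prod_{\dim F=\ell}\mathcal D(F^\circ).
\end{array}$$

The maps $\iota_F$ identify $\pi_q$ of the lower right space with $\Lambda^\ell\otimes\pi_q\mathcal D_\ell$. For $\ell\ge5$ this is (K2). For $\ell=4$ it follows from the hypothesis and (K5). By Lemma 3,
$$\theta_*\big((y_i),(x_j)\big)=\sum_i\delta a_{\ell-1,i}\otimes y_i+\sum_ja_{\ell,j}\otimes x_j.$$
By (4), this is an isomorphism for every $q\ge0$. The five lemma now shows that $\Psi_\ell$ is an isomorphism on $\pi_q$ for $q\ge1$. (For $q=1$, the only property of $\pi_0\Psi_{\ell+1}$ that is used is injectivity.) It remains to treat $\pi_0$.

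*Suppose $\ell\ge5$.* The inclusion $M_{\ell+1}\to M_\ell$ factors through $\prod_{k\ge\ell}\mathcal C_k^{r_k}$, which is connected by (K3). Since $\pi_0\Psi_{\ell+1}$ is onto, the map $\pi_0\mathcal G_{\ell+1}\to\pi_0\mathcal G_\ell$ is trivial. So $\mathrm{res}_\ell$ is injective on $\pi_0$, and by Lemma 4 its image consists of cocycles.

On the other hand, $\pi_0M_\ell=(\pi_0\mathcal D_\ell)^{r_{\ell-1}}$. The composite $\mathrm{res}_\ell\Psi_\ell$ sends $(y_i)$ to $\sum_i\delta a_{\ell-1,i}\otimes y_i$, so it is a bijection onto the cocycles. Hence $\pi_0\Psi_\ell$ is bijective.

*Suppose $\ell=4$.* By (K3), $M_5$ is connected, and hence so is $\mathcal G_5$. Thus $p$ and $\mathrm{res}_4$ are injective on $\pi_0$. By (K4), $\pi_0p$ is onto. Since $\pi_0\theta$ is bijective, so is $\pi_0\Psi_4$. ∎

## 5. Proofs of Theorems A and B

By Lemma 1 and (K1), $\Gamma(P^3)$ is contractible. Hence the inclusion $\mathcal G_4\to\mathrm{Diff}(P)$ is a weak equivalence. Together with Proposition 5 for $\ell=4$, this proves Theorem B. The same argument inside a 4-face $F$ shows that $\mathcal D(F^\circ)\to\mathrm{Diff}(F)$ is a weak equivalence.

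Theorem A is trivial if $n=4$ or if the target of $\rho$ is empty. Assume neither holds. We first construct a homeomorphism $h:P\to P'$.

- The faces of $P^3$ are discs, so coning defines $h$ on $P^3$.
- For a 4-face $F$, any two face-preserving homeomorphisms $\partial F\to\partial F'$ are isotopic, by the Alexander trick applied cell by cell. By Lemma 2(a), $h|_{\partial F}$ therefore extends to a homeomorphism $F\to F'$ that is isotopic to a diffeomorphism.
- A homeomorphism between the boundaries of compact contractible manifolds extends over the manifolds [D, Lemma 2.5]. This defines $h$ on the remaining faces.

By Theorem C(3), $h$ is isotopic to a diffeomorphism. We may therefore take $P'=P$.

By the first paragraph, $\rho$ is now equivalent to the homomorphism
$$\mathrm{res}_4:\mathcal G_4\to\prod_{\dim F=4}\mathcal D(F^\circ).$$
This is onto on components. Indeed, given $f\in\mathcal D(F^\circ)$, use (K4) to choose $c\in\mathcal C(F^\circ)$ with $\partial c=f$. The spin $Sc$ in a tube of $F$ restricts to $f$ on $F$ and to the identity on the other 4-faces.

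By (2), all homotopy fibres of $\rho$ are therefore equivalent to $\mathcal G_5$. By Proposition 5, $\mathcal G_5\simeq M_5$. This is the space in the statement, and it is connected by (K3). ∎

## 6. Orbifolds

**Proposition 6.** *Let $Q,Q'$ be combinatorially equivalent Coxeter orbifolds, with underlying manifolds with faces $P,P'$. The forgetful map from the space of orbifold diffeomorphisms $Q\to Q'$ to $\mathrm{Diff}(P,P')$ is a weak equivalence. Hence Theorems A and B hold for orbifold diffeomorphisms.*

*Proof.* We check Lemma 1(b) and (c) for orbifold germs. For (b), cut off vector fields using smooth functions on the orbifold.

For (c), an open face $F^\circ$ has a tube $F^\circ\times(\mathbb R^m/W_F)$, where $W_F$ is its finite reflection group. The normal bundle is trivialized by the inward unit normals of the $m$ walls. The labels identify $W_F$ with $W_{F'}$. Tubes of open faces suffice, because a germ given near $\partial F$ only has to be extended or deformed over a compact part of $F^\circ$.

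A germ fixing the zero section lifts uniquely to a $W_F$-equivariant germ $(a,b)$ of $F^\circ\times\mathbb R^m$ that preserves the chamber. The homotopy $(a(x,tv),t^{-1}b(x,tv))$ deforms it to $(x,A(x)v)$. Here $A(x)$ commutes with $W_F$ and preserves the chamber, so it is a positive scalar on each irreducible summand. Deform these scalars linearly to 1. This deformation replaces (1), and the rest of the proof of Lemma 1 is unchanged.

So attaching a face gives a fibration both for orbifold germs and for germs of manifolds with corners. The two fibres are equivalent, by restriction, to the same space of diffeomorphisms $F\to F'$. Induction on faces proves the proposition. ∎

## 7. Consequences for polytopes

Let $P$ be a simple $n$-polytope with $n\ge4$. Note that $r_k=\operatorname{rank}(\delta|_{\Lambda^k})\ge1$ for $0\le k<n$.

**Mapping classes.** Theorem A gives
$$\pi_0\mathrm{Diff}(P)\cong\big(\pi_0\mathrm{Diff}_\partial(D^4)\big)^{f_4}.$$
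The recent preprint [KPT] shows that $\pi_0\mathrm{Diff}_\partial(D^4)\ne0$. Granting that result, every combinatorial equivalence of simple $n$-polytopes is realized by at least $2^{f_4}$ isotopy classes of diffeomorphisms.

**Higher homotopy groups.** For $k\ge\max(2q+9,3q+7)$, Igusa's stability theorem [I] and the stable parametrized h-cobordism theorem [WJR] give $\pi_qC(D^k)\cong\pi_{q+2}\mathrm{Wh}^{\mathrm{Diff}}(*)$. This group is $\mathbb Z/2$ for $q=1$ and has rank one for $q=4i-1$, $i\geq1$ (see [R]). Theorem B therefore gives
$$\dim_{\mathbb Q}\big(\pi_{4i-1}\mathrm{Diff}(P)\otimes\mathbb Q\big)\ \ge\ \sum_{k=12i+4}^{n-1}r_k .$$
This improves the nonvanishing result of [W2] in range and in rank, and removes its parity condition. For the simplex, $r_k=\binom n{k+1}$, so for fixed $i$ the lower bound is asymptotic to $2^n$.

**Sharpness.** For $n\ge12$, the factor $C(D^{n-1})$ contributes a $\mathbb Z/2$ to the kernel of $\pi_1\rho$. So the bijection on $\pi_0$ in Theorem A does not extend to an isomorphism on $\pi_1$.

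**Torus actions.** Let $M$ be a quasitoric manifold over $P$. Consider the group of $T^n$-equivariant diffeomorphisms of $M$ that preserve each characteristic submanifold. Its quotient by $T^n$ is homotopy equivalent to $\mathrm{Diff}(P)$ [W2, Lemma 2.3], so Theorem B gives the weak homotopy type of that quotient too.
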